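\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Snug Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present the \emph{snug tree},\footnote{\emph{Snug}: fitting closely.} a
randomized red-black tree that is history-independent, as zip trees and treaps
are, and yet almost perfectly balanced. For any $0<\eps\le1$, a snug tree on
$n$ keys has height at most $\lg n+\eps$ for \emph{every} outcome of its random
choices. An insertion or deletion changes $O(1/\eps)$ pointers and takes
$O(\log n+1/\eps)$ time in expectation. A node holds three bits besides its key
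and two child pointers.

The zip trees of Tarjan, Levy, and Timmel \cite{TLT} have expected node depth at
most $1.5\lg n+O(1)$. The zip-zip trees of Gila, Goodrich, and Tarjan
\cite{GGT} lower this to about $1.39\lg n$. Both use $O(\log\log n)$ bits per
rank. Snug trees bring the depth to within one of the smallest possible height,
in the worst case, and the number of bits to a constant, while keeping the
expected number of pointer changes constant. The dependence on $\eps$ is optimal
even among randomized trees that are not history-independent. Thus Fagerberg's
trade-off between height and amortized restructuring \cite{Fag96,Fag99} can be
attained with history independence, and in expectation for each single update.
\end{abstract}

\section{Introducing: Snug Trees}\label{sec:intro}

\subsection{Preliminaries}

We store a set $S$ of $n$ keys from a totally ordered universe in a binary
search tree, and identify each node with its key. The root has depth zero, and
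the \emph{height} of the tree is the largest depth of a node. With $\lg$ denoting
the base-two logarithm, the height is always at least $\lfloor\lg n\rfloor$. An
\emph{update} inserts or deletes one key. Our probabilistic bounds assume that
the sequence of updates is chosen independently of the random choices of the
data structure.

Our trees are red-black trees \cite{GS}, which we describe as 2-3-4 trees. The
nodes of a 2-3-4 tree, which we call \emph{groups}, hold one, two, or three keys.
All leaf groups have the same depth, and any other group with $m$ keys has $m+1$
children. To obtain a binary tree, we make one key of each group black and make
the others its red children. The black key is the middle one of three, or the
smaller of two.

The \emph{state} of a data structure is its pointer structure together with all
stored bits; we disregard memory addresses. The structure is \emph{weakly
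history-independent} if the distribution of its state depends only on the
current set. It is \emph{strongly history-independent} if, once an initial
random seed is fixed, its state is a function of the current set \cite{NT,HHMPR}.

\subsection{Intuition}

A 2-3-4 tree yields a binary tree of nearly minimum height if nearly all of its
groups are full. One way to fill them is to count: promote every fourth key to
the next level, and repeat. This is unstable, since one insertion regroups all
later keys. Skip lists and zip trees instead promote keys by random rank. This
is stable, but the uneven spacing costs a constant factor in depth.

We use ranks only to select rare keys, called \emph{posts}, and we count between
consecutive posts. A typical insertion then regroups a single run of about
$1/\eps$ keys. It may change the identity of every key promoted from this run,
but it changes the \emph{number} of such keys only with probability $1/4$. If
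the next level ignores the ranks of keys that were promoted by counting, then
only their number affects its shape. So the probability that the shape changes
at level $s$ falls geometrically with $s$. We can therefore afford runs whose
length grows polynomially with $s$, and then the space wasted at the ends of
runs is summable over all levels. Finally, we refuse posts that are too close
together. This makes the height bound hold with certainty.

\subsection{Definition of Snug Trees}\label{sec:def}

Fix $0<\eps\le1$. For $s=0,1,2,\ldots$ let
\[
D_s=\lceil 15(s+1)^2/\eps\rceil,\qquad
\Delta_s=4^s(D_s+23),\qquad
t_s=\lceil\lg(16(s+1)^2\Delta_s)\rceil ,
\]
and let $t_{-1}=0$. Then $t_s\ge t_{s-1}+2$ and
$2^{t_s}=O(4^s(s+1)^4/\eps)$.

Each key has a \emph{rank}, distributed as in a zip tree: it is the number of
heads before the first tail in a sequence of fair coin flips. For each $s$ we
also choose a \emph{spacing} $d_s$ uniformly from $\{D_s,\ldots,D_s+23\}$ and a
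\emph{phase} $\varphi_s$ uniformly from $\{0,1,2,3\}$. All these choices are
independent. We shall see in Section~\ref{sec:impl} that the ranks need not be
stored.

The tree is defined from the bottom up in \emph{stages}. Stage $s$ receives a
sorted list $L_s$ in which some keys are \emph{active}. The list $L_0$ is $S$,
with every key active. If $L_s$ is not empty, stage $s$ applies four rules.
\begin{enumerate}
\item A \emph{candidate} is an active key of rank at least $t_s$. The candidates
cut $L_s$ into \emph{stretches} of non-candidates. Stretches may be empty, and
there is one at each end of the list.
\item A \emph{post} is a candidate both of whose adjacent stretches have at
least $d_s$ keys. The posts cut $L_s$ into \emph{runs} of non-posts.
\item Let $\varphi=\varphi_s$ if there is a post and $\varphi=0$ if there is
none. In each run, of $c$ keys say, \emph{promote}
$g=\lfloor(c+\varphi)/4\rfloor$ keys so that they cut the rest of the run into
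$g+1$ groups of one to three keys. Among the ways to do so, take the one whose
sequence of group sizes is lexicographically largest.
\item The list $L_{s+1}$ consists of the posts, which are active, and the
promoted keys, which are not.
\end{enumerate}
For example, a run of $17$ keys has groups of sizes $3,3,3,3,1$ if $\varphi=0$,
and groups of sizes $3,3,3,1,1,1$ if $\varphi=3$.

A \emph{gap} of a list is the space between two consecutive keys or beyond
either end. Each gap of $L_{s+1}$ contains exactly one group of stage $s$. For
$s>0$, the children of a group of stage $s$ are the groups of stage $s-1$ in the
gaps of $L_s$ adjacent to its keys. The last stage, the one for which $L_{s+1}$
is empty, has a single group, which is the root. We take all later lists to be
empty. The \emph{snug tree} of $S$ is the binary form of this 2-3-4 tree.

Searching is ordinary binary search. An update of a key $x$ reapplies the rules,
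stage by stage, between the nearest posts on either side of $x$ that survive the
update. It stops when the remaining stages keep their shape. Our main result is
the following.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, snug trees have these properties.
\begin{enumerate}
\item[(i)] The height is always at most $\lg n+\eps$.
\item[(ii)] Each update changes $O(1/\eps)$ nodes and takes $O(\log n+1/\eps)$
time in expectation. For every $k\ge1$, it changes $O(k^6/\eps)$ nodes except
with probability $O(0.9^k)$.
\item[(iii)] They can be maintained, weakly history-independently and with no
hash function, using three bits per node besides the key and two child pointers,
and $O(\log n)$ bits for the whole tree.
\item[(iv)] If the ranks, spacings, and phases are instead fixed by a seed, the
same representation is strongly history-independent. For the expected bounds in
(ii), one $12$-wise independent hash function per stage suffices.
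\end{enumerate}
\end{theorem}

Part (i) is Theorem~\ref{thm:height}. Parts (ii)--(iv) follow from
Theorems~\ref{thm:changes}, \ref{thm:hash}, and~\ref{thm:impl}.
Theorem~\ref{thm:lower} shows that the bound $O(1/\eps)$ cannot be improved.

\section{Related Work}\label{sec:related}

Snug trees join two lines of work: randomized trees that forget their history,
and deterministic trees of very small height.

\subsection{Zip Trees and Treaps}

Treaps \cite{SA} are heap-ordered by random priorities. A node has expected
depth at most $2\ln n+O(1)\approx1.39\lg n$, and an update makes $O(1)$ expected
rotations. Seidel and Aragon also showed that priorities can be hashed from
keys, and that limited independence is enough. Seidel \cite{Seidel} obtained the
same distribution of shapes with no balance information, at the price of
$O(\log^2n)$ expected insertion time.

Zip trees \cite{TLT} use the geometric ranks of skip lists \cite{Pugh}. Ranks
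then need only $O(\log\log n)$ bits, the expected depth is at most
$1.5\lg n+O(1)$, and an update changes $O(1)$ expected pointers. Zip-zip trees
\cite{GGT} break ties with a second rank. They recover the expected depth of
treaps, still with $O(\log\log n)$ bits per node. Their just-in-time variant
uses $O(1)$ expected bits per node but gives up history independence. None of
these trees has a worst-case bound on its height better than linear.

\subsection{Trees of Very Small Height}

Without history independence, much smaller heights are known. Andersson, Icking,
Klein, and Ottmann \cite{AIKO} obtained height about $(1+1/k)\lg n$ with a
constant number of rotations per update, and Andersson and Lai \cite{AL}
obtained height $\lg n+O(1)$. Fagerberg \cite{Fag96,Fag99} showed that
maintaining at most $\lceil\lg(n+1)+\eps\rceil$ levels takes $\Theta(1/\eps)$
amortized rebalancing work per update. These methods let slack accumulate and
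spend it later, so their trees depend on the past. A snug tree has at most
$\lfloor\lg n+\eps\rfloor+1\le\lceil\lg(n+1)+\eps\rceil$ levels. Our
Theorem~\ref{thm:lower} is a version of Fagerberg's lower bound for randomized
algorithms. We prove it for completeness and claim no novelty for the trade-off
itself.

\subsection{Other History-Independent Structures}

Deterministic unique representations of dictionaries are subject to polynomial
lower bounds in pointer-based models \cite{AO}, which is the reason for using
randomness. Building a canonical tree by repeatedly cutting a list at locally
determined places goes back to Pugh and Teitelbaum \cite{PT} and to Mehlhorn,
Sundar, and Uhrig \cite{MSU}; Berger \cite{Berger} gives a recent version with
strict guarantees. Bender, Farach-Colton, Goodrich, and Koml\'os \cite{BFGK}
maintain a history-independent partition into groups of size $\Theta(B)$, and
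apply it to B-trees. In such a hierarchy a group may be a constant factor short
of full. Converting it to a binary tree guarantees height
$(1+O(1/\log B))\lg n+O(1)$, which for constant $B$ is not $\lg n+O(1)$. Safavi
and Seybold \cite{SS} give strongly history-independent block search trees with
expected load factor $1-\eps$. Their concern is space, and their search bound is
$O(1/\eps+\log_Bn)$ expected blocks. We know of no earlier history-independent
binary search tree that combines depth $\lg n+O(1)$, even in expectation, with
$O(1)$ expected pointer changes.

We borrow the level-by-level construction from this work. Keeping a random
candidate only when it is isolated is a standard way to break symmetry
\cite{Luby}, and the proof of Lemma~\ref{lem:reach} is an instance of the path
coupling method of Bubley and Dyer \cite{BD}. What is new is to count between
posts, with the next stage blind to the identities of the keys so promoted.

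\section{Properties of Snug Trees}\label{sec:properties}

\subsection{Height}

Define the \emph{deficit} of a group to be three minus its size. The groups of a
run of $c$ keys have total deficit
\begin{equation}\label{eq:deficit}
3(g+1)-(c-g)=4g+3-c ,
\end{equation}
which lies between $0$ and $\varphi+3\le6$. If stage $s$ has a post, then every
run contains a stretch adjacent to a post, and so has at least $D_s\ge15$ keys.

\begin{lemma}\label{lem:unique}
The snug tree is well defined. It is determined by the keys, their ranks, and
the spacings and phases.
\end{lemma}
\begin{proof}
Rule 3 can be carried out if $g+1\le c-g\le3(g+1)$. The second inequality holds
by \eqref{eq:deficit}. If there is a post, then $c\ge15$ and
$2g+1\le(c+5)/2\le c$. If not, then $c\ge1$ and
$2g+1=2\lfloor c/4\rfloor+1\le c$. Each stage forms at least one group, so the
lists get shorter and the construction ends. The rules involve no other choices.
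\end{proof}

The choice of $D_s$ gives
\begin{equation}\label{eq:product}
\prod_{s\ge0}\Bigl(1+\frac6{D_s}\Bigr)
\le\exp\Bigl(\frac{6\eps}{15}\cdot\frac{\pi^2}6\Bigr)\le2^\eps\le2 .
\end{equation}

\begin{lemma}\label{lem:density}
For every outcome of the random choices and every $s\ge0$:
\begin{enumerate}
\item[(a)] $|L_{s+1}|\le(1+6/D_s)\,|L_s|/4$.
\item[(b)] Any $4^s$ consecutive keys of $S$ include a key of $L_s$.
\item[(c)] An interval containing $N$ keys of $S$ contains at most $2N/4^s+10$
keys of $L_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Assume that $L_s$ is not empty. Stage $s$ has $|L_{s+1}|+1$ groups. If their
total deficit is $\delta$, then $4|L_{s+1}|=|L_s|-3+\delta$. If there is no post,
then $\delta\le3$. Otherwise there are at most $|L_s|/D_s$ runs, and
$\delta\le6|L_s|/D_s$.

(b) The keys of $S$ in a gap of $L_s$ form a 2-3-4 tree of at most $s$ levels,
so there are at most $4^s-1$ of them.

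(c) Let $N_i$ be the number of keys of $L_i$ in the interval. At most
$N_i/D_i$ runs of stage $i$ lie between two posts in the interval, so at most
$N_i/D_i+2$ runs meet it. If $N_{i+1}\ge1$, the interval contains $N_{i+1}-1$
whole groups of stage $i$, and hence
\[
N_i\ge N_{i+1}+3(N_{i+1}-1)-6(N_i/D_i+2).
\]
In all cases, then, $N_{i+1}\le(1+6/D_i)N_i/4+15/4$. Iterating and using
\eqref{eq:product} gives $N_s\le2(N/4^s+5)$.
\end{proof}

\begin{theorem}\label{thm:height}
A snug tree with $n\ge1$ keys has height at most $\lg n+\eps$.
\end{theorem}
\begin{proof}
Let $\lambda$ be the last stage, so that the root group is $L_\lambda$ and has
one, two, or three keys. A path from the root of the binary tree contains at
most $1+\lfloor\lg|L_\lambda|\rfloor$ keys of this group and at most two keys
from each of the $\lambda$ other stages. The height is therefore at most
$\lg(4^\lambda|L_\lambda|)$. By Lemma~\ref{lem:density}(a) and
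\eqref{eq:product}, $4^\lambda|L_\lambda|\le2^\eps n$.
\end{proof}

In particular, the height is exactly the minimum possible whenever
$2^k\le n<2^{k+1-\eps}$ for an integer $k$.

\subsection{The Extent of an Update}\label{sec:extent}

Fix sets $S$ and $S'$ that differ in one key $x$, and build their trees from the
same ranks, spacings, and phases. Primes mark the objects that belong to $S'$. A
\emph{common post} of stage $s$ is a key that is a post of stage $s$ for both
sets. Let $a_s$ and $b_s$ be the nearest common posts of stage $s$ to the left
and right of $x$, or $-\infty$ and $+\infty$ where there is none. The
\emph{window} of stage $s$ is the open interval $I_s=(a_s,b_s)$. Let
$I_{-1}=\{x\}$. A post of stage $s>0$ is also a post of stage $s-1$, so
$I_{s-1}\subseteq I_s$.

\begin{lemma}\label{lem:local}
Outside $I_{s-1}$, the lists $L_s$ and $L'_s$ have the same keys and the same
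active keys. Outside $I_s$, stage $s$ has the same posts, groups, and promoted
keys for both sets.
\end{lemma}
\begin{proof}
The first claim is clear for $s=0$, and the second claim for $s$ gives the first
for $s+1$. So assume the first claim for $s$. If $b_s$ is finite, it is a
candidate for both sets, and the lists and their candidates agree from $b_s$
onward. Hence the stretches, posts, and runs to the right of $b_s$ agree. Both
sets have a post, so both use the phase $\varphi_s$, and they cut these runs
alike. The left side is symmetric.
\end{proof}

The \emph{signature} $\sigma_s$ is the string obtained from $L_s$ by replacing
each inactive key by a \emph{blank}, the same symbol for all of them. Given the
random choices, $\sigma_s$ determines the positions in $L_s$ of the candidates,
posts, groups, and promoted keys. It therefore determines $\sigma_{s+1}$.

Say that the update \emph{reaches} stage $s$ if $\sigma_s\ne\sigma'_s$ and every
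earlier stage has a common post. The stages reached form an initial segment
$0,\ldots,\tau$. Define the \emph{width} of stage $s$ and the \emph{extent} of
the update by
\[
W_s=d_s+|L_s\cap[a_s,b_s]|+|L'_s\cap[a_s,b_s]|,\qquad
X=\sum_{s=0}^{\tau}W_s .
\]

\begin{lemma}\label{lem:changes}
At most $O(X)$ nodes have different children or colors in the two trees.
\end{lemma}
\begin{proof}
Let $s\le\tau$. By Lemma~\ref{lem:local}, a group of stage $s$ outside $I_s$
occurs in both trees. Its children lie outside $I_{s-1}$, so they too are the
same in both trees. The groups of stage $s$ inside $I_s$ contain at most $W_s$
keys.

It remains to count the changed nodes in $L_{\tau+1}\cup L'_{\tau+1}$. At most
$W_\tau$ of them lie in $I_\tau$. If stage $\tau$ has no common post, then
$I_\tau$ contains every key and we are done. Otherwise
$\sigma_{\tau+1}=\sigma'_{\tau+1}$. The top parts of the two binary trees,
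formed by $L_{\tau+1}$ and $L'_{\tau+1}$, then have the same shape and colors.
Keys outside $I_\tau$ occupy the same positions in both. Such a key changes only
if it is the parent of a key of $(L_\tau\cup L'_\tau)\cap I_\tau$, which accounts
for at most $W_\tau$ more nodes.
\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:reach}
For every $s\ge0$, $\Pr[\tau\ge s]\le5\,(3/4)^s$.
\end{lemma}
\begin{proof}
Consider arbitrary strings whose letters are blanks and keys of $S\cup S'$. Let
$\dist(u,v)$ be the least cost of turning $u$ into $v$ by the following
\emph{edits}. Inserting or deleting a blank costs $1$. Replacing a blank by a
key, or a key by a blank, costs $4$. This is a metric, and
$\dist(\sigma_0,\sigma'_0)\le5$.

Fix $s$ and let $g(c)=\lfloor(c+\varphi_s)/4\rfloor$. For a string $u$ and a set
$P$ of positions that hold keys, define $F(u,P)$ as follows. Keep the letters in
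$P$. They cut $u$ into $|P|+1$ possibly empty runs; replace each run of $c$
letters by $g(c)$ blanks. Let $P(u)$ be the set of posts chosen by rule 2 when
the candidates are the keys in $u$ of rank at least $t_s$, and let
$F(u)=F(u,P(u))$. If stage $s$ has a post for $S$, then
$\sigma_{s+1}=F(\sigma_s)$, and likewise for $S'$.

We first show that adding one position to $P$, or removing one, moves $F(u,P)$
by distance at most $6$. Adding a position splits a run of $c=c_1+c_2+1$ letters.
Write $c_j+\varphi_s=4g(c_j)+r_j$ with $0\le r_j\le3$. Then
\[
c+\varphi_s=4\bigl(g(c_1)+g(c_2)\bigr)+(r_1+r_2+1-\varphi_s),
\]
and the last term lies between $-2$ and $7$. Hence
$g(c_1)+g(c_2)+1-g(c)\in\{0,1,2\}$. It suffices to insert at most two blanks and
replace one blank by a key.

Now condition on the information $\mathcal H_s$ consisting of $d_i$ and
$\varphi_i$ for $i<s$ and of $\min\{\text{rank of }y,\ t_{s-1}\}$ for every key
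$y$. This determines $\sigma_s$, $\sigma'_s$, and which earlier stages have a
common post. Given $\mathcal H_s$, any fixed key has rank at least $t_s$ with
probability at most $2^{t_{s-1}-t_s}\le1/4$. The values $d_s$ and $\varphi_s$
remain uniform and independent of each other and of all ranks. We claim that for
all fixed strings $u$ and $v$,
\begin{equation}\label{eq:contract}
\E[\dist(F(u),F(v))\mid\mathcal H_s]\le\tfrac34\dist(u,v).
\end{equation}
By the triangle inequality along a cheapest sequence of edits, it suffices to
show that a single edit of cost $\kappa$ gives expected distance at most
$3\kappa/4$. By symmetry there are two cases. In each we identify the positions
of $u$ with the corresponding positions of $v$.

\emph{Case 1: $v$ is $u$ with a blank inserted.} One run of $u$ with respect to
$P(u)$ grows by one letter. Its length $c$ is independent of $\varphi_s$, so
$g(c+1)=g(c)+1$ with probability $1/4$, and otherwise $g(c+1)=g(c)$. Thus the
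expected distance from $F(u)$ to $F(v,P(u))$ is $1/4$. Also, one stretch grows
from $\ell$ letters to $\ell+1$, where $\ell$ is independent of $d_s$. We have
$P(v)=P(u)$ unless $d_s=\ell+1$, which has probability at most $1/24$. In that
event only the two candidates bounding the stretch can change status, so
$\dist(F(v,P(u)),F(v))\le12$. The total expectation is at most $1/4+12/24=3/4$.

\emph{Case 2: $v$ is $u$ with a blank replaced by a key $y$.} Here
$F(v,P(u))=F(u)$. If $y$ has rank less than $t_s$, then $P(v)=P(u)$. Otherwise
$y$ splits a stretch in two. If $y$ becomes a post, both parts have at least
$d_s$ letters, and no other candidate changes status. If it does not, only the
two candidates bounding the old stretch can change status. Either way the
distance is at most $12$. The expectation is at most $12/4=\frac34\cdot4$. This
proves \eqref{eq:contract}.

Let $Y_s=\dist(\sigma_s,\sigma'_s)$ if every stage before $s$ has a common post,
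and let $Y_s=0$ otherwise. In the first case
$Y_{s+1}\le\dist(F(\sigma_s),F(\sigma'_s))$, and in the second $Y_{s+1}=0$. So
\eqref{eq:contract} gives $\E[Y_{s+1}]\le\frac34\E[Y_s]$, and therefore
$\E[Y_s]\le5(3/4)^s$. Since $\tau\ge s$ implies $Y_s\ge1$, the lemma follows from
Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:width}
There is an absolute constant $C$ such that, for every $s$,
$W_s\le C(s+1)^4G_s/\eps$, where $G_s$ is a positive integer random variable with
$\Pr[G_s>k]\le2(7/8)^k$ for every integer $k\ge0$.
\end{lemma}
\begin{proof}
Let $y$ be a key with at least $\Delta_s$ keys of $S$ on each side. A key
$z\ne y$ \emph{threatens} $y$ if, for some $i\le s$, it has rank at least $t_i$
and is among the $\Delta_i$ keys of $S$ nearest to $y$ on its side. The expected
number of keys that threaten $y$ is at most
\begin{equation}\label{eq:threat}
\sum_{i\le s}2\Delta_i2^{-t_i}\le\sum_{i\ge0}\frac1{8(i+1)^2}<\frac14 .
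\end{equation}
Call $y$ an \emph{anchor} if it has rank at least $t_s$ and no key threatens it.

An anchor $y$ is a post of every stage $i\le s$. Indeed, by induction on $i$ it
is active at stage $i$, and so it is a candidate. By Lemma~\ref{lem:density}(b),
the $\Delta_i$ keys nearest to it on either side include at least
$D_i+23\ge d_i$ keys of $L_i$. None of these is a candidate, so both stretches
adjacent to $y$ are long enough.

Divide the keys greater than $x$ into consecutive \emph{blocks} of $2^{t_s}$
keys, ending with an incomplete and possibly empty block. Call a complete block
\emph{good} if its middle half contains an anchor. Since
$\Delta_s\le2^{t_s}/16$, this depends only on the ranks within the block.
Moreover such an anchor is an anchor for both $S$ and $S'$, and hence a common
post of stage $s$.

For a key $y$ in the middle half, consider the event that $y$ is an anchor and
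no other key of the middle half has rank at least $t_s$. By \eqref{eq:threat} and
a union bound, it has probability at least
$2^{-t_s}(1-\frac14-\frac12)$. These $2^{t_s-1}$ events are disjoint. So each
complete block is good with probability at least $1/8$, independently of the
others.

Let $G^+$ be the index of the first block that is good or incomplete. Define
$G^-$ in the same way to the left of $x$, and let $G_s=\max\{G^+,G^-\}$. Then
$\Pr[G_s>k]\le2(7/8)^k$, and $[a_s,b_s]$ contains at most $2\cdot2^{t_s}G_s+1$
keys of $S\cup S'$. Apply Lemma~\ref{lem:density}(c) to both sets, and recall
that $2^{t_s}/4^s$ and $d_s$ are both $O((s+1)^4/\eps)$.
\end{proof}

\subsection{Pointer Changes}

\begin{theorem}\label{thm:changes}
For every update, $\E[\tau]=O(1)$ and $\E[X]=O(1/\eps)$. For every integer
$k\ge1$, $X\le Ck^6/\eps$ except with probability $O(0.9^k)$. The same bounds as
for $X$ hold, up to a constant factor, for the number of pointer changes.
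\end{theorem}
\begin{proof}
The bound on $\E[\tau]$ follows from Lemma~\ref{lem:reach}. By
Lemma~\ref{lem:width}, $\E[G_s^2]=O(1)$. The Cauchy--Schwarz inequality now gives
\[
\E[X]\le\sum_{s\ge0}\sqrt{\Pr[\tau\ge s]\;\E[W_s^2]}
=O\Bigl(\frac1\eps\sum_{s\ge0}(3/4)^{s/2}(s+1)^4\Bigr)=O(1/\eps).
\]
Except with probability $5(3/4)^k+2k(7/8)^k=O(0.9^k)$, we have $\tau<k$ and
$G_s\le k$ for all $s<k$, and then $X\le Ck^6/\eps$. The last claim is
Lemma~\ref{lem:changes}.
\end{proof}

Neither randomization nor dependence on history can improve the dependence on
$\eps$.

\begin{theorem}[After Fagerberg \cite{Fag96}]\label{thm:lower}
Let $0<\eps\le1/64$. Suppose that a randomized algorithm maintains a binary
search tree whose height is always at most $\lg n+\eps$. For arbitrarily large
$n$ there is a fixed sequence of $n$ insertions in which the last
$\Theta(\eps n)$ insertions change, on average, the children of $\Omega(1/\eps)$
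keys each in expectation.
\end{theorem}
\begin{proof}
Let $U=2^{h+1}$ for a large integer $h$, and let $n$ be the largest integer less
than $2^{-\eps}U$. With $n$ keys the tree has height at most $h$. It therefore
occupies $n$ of the $U-1$ positions of the perfect tree of height $h$, leaving
$V=U-1-n\le\eps U$ positions vacant. Number the positions in symmetric order.
The odd ones are at the bottom, and each even one is an ancestor of its two
neighbors.

Let $m=\lceil4\eps U\rceil$ and $\ell=\lfloor1/(16\eps)\rfloor$. For large $h$ we
have $2\ell m\le n-m$. Insert $n-m$ keys, and fix $m$ disjoint blocks of $2\ell$
consecutive keys among them. The \emph{pattern} of a block is the string of
$2\ell$ bits telling which of these keys are leaves. Record the current
patterns. Then flip a fair coin for each block. On heads insert a key between the
two halves of the block, and on tails insert a new maximum key.

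Call a block \emph{tight} if in the final tree its keys, including the inserted
one if any, occupy consecutive positions. All but at most $V$ blocks are tight.
In a tight block leaves and non-leaves alternate. So its final pattern is one of
two fixed complementary strings on tails, and one of two others on heads. Each
string of the first pair differs from each string of the second in exactly
$\ell$ places. Hence, for at least one outcome of the coin, the recorded pattern
differs in at least $\ell/2$ places from both strings for that outcome.

The coins are independent of the recorded patterns, so such an outcome occurs in
at least $m/2$ blocks in expectation. The expected number of keys that change
from leaf to non-leaf or the reverse is thus at least
$(m/2-V)\ell/2\ge m\ell/8=\Omega(m/\eps)$. Some fixed outcome of the coins does
at least as well.
\end{proof}

\section{Comments and Extensions}\label{sec:comments}

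Strong history independence requires that a key get the same rank each time it
is inserted. This does not call for a truly random function. For each stage $s$,
draw a function $h_s$ from a $12$-wise independent family mapping keys to strings
of $t_s-t_{s-1}$ bits, independently for different $s$. Interpret ``$y$ has rank
at least $t_s$'' to mean that $h_0(y),\ldots,h_s(y)$ are all zero. Random
polynomials of degree $11$ over a large enough field of characteristic two will
do. If keys and $1/\eps$ fit in $w$-bit words, there are $O(w)$ stages, and the
whole seed takes $O(w)$ words.

\begin{theorem}\label{thm:hash}
With these ranks, every update still has $\E[\tau]=O(1)$ and $\E[X]=O(1/\eps)$.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:reach} goes through with $h_0,\ldots,h_{s-1}$ in
place of the truncated ranks in $\mathcal H_s$. The only other probabilistic fact
used for the expected bounds is $\E[G_s^2]=O(1)$. For this it is enough to show
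that $k$ given complete blocks in the proof of Lemma~\ref{lem:width} include no
good block with probability $O(k^{-3})$.

Let $J_y$ indicate that $y$ has rank at least $t_s$, and let $N_y$ be the number
of keys that threaten $y$. For a block $B$ let $Z_B=\sum_yJ_y(1-N_y)$, summed
over the middle half of $B$, and let $Z$ be the sum of $Z_B$ over the $k$ blocks.
If $Z>0$, some block is good. Now $Z$ is a sum of terms that each depend on the
ranks of at most two keys. Its first six moments are therefore the same as for
fully independent ranks, which we may assume in computing them.

The $Z_B$ are then independent, and $\E[Z_B]\ge\frac12\cdot\frac34$ by
\eqref{eq:threat}. With $J=\sum_yJ_y$, convexity gives
$Z_B^6\le J^5\sum_yJ_y(1+N_y)^6$. Given $J_y=1$, each of $J-1$ and $N_y$ is a sum
of independent indicators with total mean at most $1/2$, so its moments of any
fixed order are bounded by absolute constants. By the Cauchy--Schwarz inequality,
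$\E[Z_B^6]=O(\sum_y\Pr[J_y=1])=O(1)$. Hence $\E[(Z-\E Z)^6]=O(k^3)$. Since
$\E Z\ge3k/8$, Markov's inequality gives $\Pr[Z\le0]=O(k^{-3})$.
\end{proof}

Zip trees keep several advantages. They are much simpler, and their constants
are much smaller: we chose ours for ease of proof, and even for $\eps=1$ a run of
stage $0$ has about a thousand keys. Once its search is done, a zip tree update
takes constant expected time, whereas we prove a constant bound only on the
number of nodes changed. The number of pointer changes in a zip tree has an
exponential tail. Ours has only a stretched exponential tail, which gives
$O(\eps^{-1}\log^6n)$ changes with high probability. We also prove no analogue of
the results of \cite{TLT} on splitting, catenation, and subtree sizes. We leave
open whether a history-independent tree of height $\lg n+O(1)$ can have an
exponential tail on the number of pointer changes.

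\section{Implementation}\label{sec:impl}

\paragraph{Representation.}
A node $y$ in a group of stage $s$ stores three bits: its color, whether $y$ is
a candidate of stage $s$, and whether the successor of $y$ in $L_s$ is a
candidate of stage $s$. These bits identify all candidates of all stages. Indeed,
a key of $L_s$ that is not in a group of stage $s$ belongs to $L_{s+1}$, and then
its predecessor in $L_s$ exists and is in such a group. For each existing stage
we store $d_s-D_s$ and $\varphi_s$, which takes $O(\log n)$ bits in all. No rank
is stored.

The stage of a node can be found by counting black nodes on the way down from
the root, whose own stage is found by walking down the left spine. The list $L_s$
is the symmetric order of the top part of the tree, consisting of the stages from
$s$ upward. Using a stack, we can therefore read the $k$ keys of $L_s$ nearest to
$x$ on either side, with their candidate bits, in $O(k+\log n)$ time.

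The \emph{test} $(y,s)$ asks whether flips $t_{s-1}+1,\ldots,t_s$ of the key $y$
are all heads. A key active at stage $s$ has rank at least $t_{s-1}$, so it is a
candidate exactly when it passes this test. In the \emph{seeded} version of the
structure, we answer a test by hashing, which we count as constant time. In the
\emph{seedless} version, we answer it by flipping fresh coins, stopping at the
first tail, which takes at most two flips in expectation. The seedless version
also draws $d_s$ and $\varphi_s$ when stage $s$ comes into existence and erases
them when it disappears.

\paragraph{Insertion and deletion.}
One procedure performs both. It reads only the old tree, and it postpones all
writes until it stops. On entering stage $s$ it holds the lists
$K=L_s\cap I_{s-1}$ and $K'=L'_s\cap I_{s-1}$, with their active keys marked. For
$s>0$ it also holds the new groups of stage $s-1$ inside $I_{s-1}$. Initially one
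of $K$ and $K'$ is empty and the other contains only $x$, which is active. For
$s=0,1,2,\ldots$ it does the following.
\begin{enumerate}
\item If $K$ and $K'$ have the same signature, put the $j$th key of $K'$ in the
place of the $j$th key of $K$, with the same three bits, for every $j$. Attach
the new groups of stage $s-1$ in the gaps of $L'_s$ inside $I_{s-1}$, and stop.
\item Find the candidates in $K'$. A key that is active in both $K$ and $K'$
keeps its stored status. Test every other active key of $K'$.
\item Read $L_s$ outward from $x$ in both directions. Replacing $K$ by $K'$ gives
the corresponding part of $L'_s$. On each side, continue until a common post has
been found or the list ends. This determines $I_s$.
\item Form the groups of $L'_s$ inside $I_s$, and set their bits. For $s>0$,
their children are the new groups of stage $s-1$ in the gaps inside $I_{s-1}$,
and the old ones in the other gaps.
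\item If there is no common post, then all of $L'_s$ has been read. Build the
remaining stages from the definition, testing active keys as needed, and stop.
Otherwise let $K=L_{s+1}\cap I_s$ and $K'=L'_{s+1}\cap I_s$, mark the old and new
posts as active in $K$ and $K'$ respectively, and go on to the next stage.
\end{enumerate}
The working storage is erased when the procedure stops.

\begin{theorem}\label{thm:impl}
The procedure produces the snug tree of the new set, writing to $O(X)$ nodes, in
$O(\log n+1/\eps)$ expected time. The seeded version is strongly
history-independent. The seedless version is weakly history-independent and
satisfies the bounds of Theorem~\ref{thm:changes}.
\end{theorem}
\begin{proof}
First regard the ranks, spacings, and phases as fixed. By Lemma~\ref{lem:local},
$L_s$ and $L'_s$ and their candidates agree outside $I_{s-1}$. So step 3 reads
$L'_s$ correctly, and step 1 applies exactly when $\sigma_s=\sigma'_s$. Thus steps
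2--5 are executed precisely for $s=0,\ldots,\tau$.

As in Lemma~\ref{lem:changes}, the groups of stage $s\le\tau$ outside $I_s$ keep
their children and colors. They keep their candidate bits as well, since each
finite endpoint of $I_s$ is a candidate for both sets. If step 1 applies at stage
$s$, then the signatures agree at all stages from $s$ upward. The top parts of
the two trees then have the same shape and the same three bits in every position,
so the substitution is correct. The resulting state is the one prescribed for the
new set. By Lemma~\ref{lem:unique}, the seeded version is strongly
history-independent.

Step 3 needs to read only $d_s$ keys beyond each end of $[a_s,b_s]$, and posts
are found in linear time from the lengths of stretches. Hence stage $s\le\tau$
takes $O(W_s+\log n)$ time and writes to $O(W_s)$ nodes. The final substitution
in step 1 takes $O(W_\tau+\log n)$ time and writes to $O(W_\tau)$ nodes. The same
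bounds hold for the final construction in step 5, because the lists shrink
geometrically by Lemma~\ref{lem:density}(a). The total time is
$O(X+(\tau+1)\log n)$, with at most $O(X)$ tests. Its expectation is
$O(\log n+1/\eps)$ by Theorem~\ref{thm:changes} or Theorem~\ref{thm:hash}.

Now consider the seedless version. With fully random ranks, distinct tests
concern disjoint sets of flips and are independent. The construction for a set
$S$ consults only the tests $(y,s)$ with $y$ active at stage $s$, and the
spacings and phases of the existing stages. The state records exactly these
values and is determined by them. Consequently, conditioned on the state, all
other tests, spacings, and phases are independent and have their original
distributions.

The procedure reuses every recorded value that it needs and draws fresh values
only for unrecorded ones. (In step 5 there is no common post, so no key is active
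for both sets at a later stage, and all the tests made there are unrecorded.)
Hence, if the state before the update is distributed as the construction for $S$,
then the pair of states before and after the update is distributed as the pair of
constructions for $S$ and $S'$ from shared random choices. By induction from the
empty tree, this holds for every update. So the distribution of the state depends
only on the current set. Since $\tau$ and $X$ are functions of the pair of states,
Theorem~\ref{thm:changes} applies to every update.
\end{proof}

\end{document}
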